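\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}

\numberwithin{equation}{section}
\def\eps{\varepsilon}
\setlist[enumerate]{label={\rm(\roman*)}}

\title{Almost longest properly coloured cycles in edge-coloured complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an edge-coloured complete graph and let $L$ be the length of its longest properly coloured cycle.
The complexity of deciding whether $L=|G|$ has been open since 1991 for three or more colours.
In this paper, we give a deterministic polynomial time algorithm which, for every colouring with any number of colours, finds a properly coloured cycle of length $L-O(\sqrt L)$.
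In particular, the longest properly coloured cycle problem for complete graphs has a polynomial time approximation scheme.
\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{properly coloured} if any two of its edges that share a vertex have different colours.
Write $L(G)$ for the length of a longest properly coloured cycle in~$G$, with $L(G)=0$ if there is none.

Much of the work on $L(G)$ concerns degree conditions.
Bollob\'as and Erd\H{o}s~\cite{BE} conjectured that an edge-coloured $K_n$ has a properly coloured Hamilton cycle if no vertex meets $\lfloor n/2\rfloor$ edges of one colour, and Lo~\cite{LoBE} proved this asymptotically.
For large $n$-vertex graphs in which every vertex sees at least $d\ge(1/2+\eps)n$ colours, Lo~\cite{LoLong} showed that $L(G)\ge\min\{n,\lfloor 3d/2\rfloor\}$.
Han, Li and Ning~\cite{HLN} have recently proved his conjecture on long properly coloured paths for all~$d$.

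Such results do not determine $L(G)$ for a given colouring, and for general graphs one cannot expect to do so.
Unless $\mathrm P=\mathrm{NP}$, the longest cycle of a digraph cannot be approximated within a factor $n^{1-\eps}$~\cite{BHK}, and a digraph becomes a $2$-edge-coloured graph when each arc is replaced by a red edge followed by a blue one.

More is known for complete graphs.
With two colours, B\'ankfalvi and B\'ankfalvi~\cite{BB} characterised the existence of a properly coloured Hamilton cycle, Saad~\cite{Saad} characterised $L(G)$, and Bang-Jensen and Gutin~\cite{BG} computed it in polynomial time.
With any number of colours, the problem for paths was solved by Feng, Giesen, Guo, Gutin, Jensen and Rafiey~\cite{Feng}.
In 1991, Benkouar, Manoussakis, Paschos and Saad~\cite{BMPS} asked for the complexity of the Hamilton cycle problem with three or more colours.
Gutin and Kim~\cite{GK} proposed the following answer.

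\begin{conj}\label{conj}
One can decide in polynomial time whether an edge-coloured complete graph has a properly coloured Hamilton cycle.
\end{conj}

This includes the Hamilton cycle problem for multipartite tournaments, which was solved by Bang-Jensen, Gutin and Yeo~\cite{BGY}.
For further background, see Chapter~16 of~\cite{book}.

A largest union of disjoint properly coloured cycles can be found by matching, but it may say little about $L(G)$.
For example, take an ordered list of disjoint rainbow triangles, and orient each of them cyclically.
Join each vertex to all later triangles in the colour of its outgoing edge.
The triangles cover every vertex, and yet $L(G)=3$.
If some edges between the triangles are recoloured, then one must decide which triangles can be joined, and how many vertices this costs.

In this paper, we solve the longest cycle problem asymptotically, with no assumption on the colouring.

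\begin{theorem}\label{thm:main}
There exist a constant $K$ and a deterministic polynomial time algorithm which, given an edge-coloured complete graph~$G$, finds a properly coloured cycle of length at least $L(G)-K\sqrt{L(G)}$.
\end{theorem}

Here the empty cycle is an allowed output.
Neither $K$ nor the exponent in the running time depends on the number of colours.
Searching exhaustively through the cycles of length at most $(K/\eps)^2$ gives the following.

\begin{corollary}
For every $\eps>0$, a properly coloured cycle of length at least $(1-\eps)L(G)$ in an edge-coloured complete graph~$G$ can be found in polynomial time.
\end{corollary}

We know of no earlier constant factor approximation for three or more colours.
Theorem~\ref{thm:main} also gives an asymptotic form of Conjecture~\ref{conj}: in polynomial time, we either certify that an edge-coloured $K_n$ has no properly coloured Hamilton cycle, or find a properly coloured cycle missing $O(\sqrt n)$ vertices.
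We do not prove Conjecture~\ref{conj} itself, and it would be interesting to know whether the error term can be made constant.

\section{Notation and sketch proof}\label{sec:notation}

Throughout, $G$ is a complete graph on $n$ vertices with edge-colouring~$c$, and \emph{all paths and cycles are properly coloured}.
To \emph{find} an object means to construct it in polynomial time.
Implicit constants are absolute.
A \emph{system} is a union $F$ of vertex-disjoint cycles.
We write $|F|$ for its number of vertices, and call the vertices outside $F$ \emph{free}.
We use two known results.

\begin{theorem}[\cite{Feng}, see also {\cite[Section~6]{GK}}]\label{thm:feng}
If an edge-coloured complete graph is spanned by a disjoint union of one path and some cycles, then it has a Hamilton path, and we can find one.
\end{theorem}

\begin{theorem}[see {\cite[Section~4]{GK}}]\label{thm:matching}
In an edge-coloured graph with integer edge weights, we can find a system of maximum weight.
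\end{theorem}

The latter follows by putting the weights on the gadget graph of~\cite{GK}, whose perfect matchings encode systems.

An \emph{end} is a pair $(v,\rho)$ consisting of a vertex and a colour.
An edge $vw$ is \emph{available} at this end if $c(vw)\ne\rho$.
Ends at distinct vertices are \emph{linked} if the edge between them is available at both.
The ends of a path are its endvertices, each paired with the colour of its edge in the path.
A \emph{fork at $(v,\rho)$ into $U$} is a pair of paths which leave $v$ by available edges, otherwise lie in~$U$, and finish at the same vertex with edges of different colours.

A \emph{labelling} gives a colour $f(v)$ to each vertex $v$ of some set.
We say that $v$ \emph{owns} $vw$ if $c(vw)=f(v)$, and that $v$ is \emph{singular} to $W$ if it owns all its edges to~$W$.
If $v$ and $w$ are labelled and only $v$ owns $vw$, then we write $v\to w$ and call this an \emph{arc}.
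Any directed path or cycle of arcs is properly coloured.
If $vw$ is owned by at least one endvertex, then exactly one of the following holds:
\begin{equation}\label{eqn:tri}
v\to w,\qquad w\to v,\qquad f(v)=f(w).
\end{equation}
A labelled set is \emph{directed} if all edges inside it are owned, so its arcs form a multipartite tournament.
Two disjoint labelled sets are \emph{compatible} if all edges between them are owned.
A directed set $A\subseteq U$ is \emph{closed in $U$} if all its vertices are singular to $U\setminus A$.
Closed sets are the degenerate sets of Li, Broersma, Xu and Zhang~\cite{LBXZ}; see~\cite{LBZ} for their connection with multipartite tournaments.

On an oriented cycle or a directed path, $v^+$ and $v^-$ denote the successor and predecessor of~$v$.
An oriented cycle is labelled by $f(v):=c(vv^+)$.
The \emph{head} of $v$ is the end $(v,f(v))$ and its \emph{tail} is $(v,f(v^-))$.
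Any end $(v,\rho)$ with $\rho\ne f(v)$ is a \emph{forward end}.
Reversing the cycle exchanges heads and tails.
Note that two oriented cycles are compatible if and only if no head of one is linked to a head of the other.

\begin{proposition}\label{prop:closed}
If $A$ is closed in $U$, then every cycle in $U$ that meets $A$ lies in $A$ and is a directed cycle.
In particular, every cycle in a directed set is directed.
\end{proposition}

\begin{proof}
A vertex $v\in A$ on the cycle does not own one of its two cycle edges, say $vw$.
Then $w\in A$ and $w\to v$.
So $w$ does not own its other cycle edge, and we continue round the cycle.
\end{proof}

\begin{proposition}\label{prop:search}
Let $S$ be a labelled set and let $U$ be disjoint from~$S$.
Then we can find one of the following:
\begin{enumerate}
\item an extension of the labelling to a set $A\supseteq S$ which is closed in $S\cup U$, such that every vertex of $A$ has a directed path in $A$ to~$S$;
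\item a path between two vertices of $S$, with interior in $U$, neither of whose endvertices owns its edge in the path;
\item a fork at $(s,f(s))$ into $U$, for some $s\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
While some labelled $v$ does not own an edge $vu$ to an unlabelled $u\in U$, set $f(u):=c(uv)$ and make $v$ the parent of~$u$.
This builds a forest rooted at~$S$.
If its vertex set is directed, then (i) holds.
Otherwise it contains vertices $u,v$, neither of which owns $uv$.
If they have different roots, then (ii) holds.
If not, we may assume that $u$ is not an ancestor of~$v$.
The tree path to $u$, and the tree path to $v$ followed by $vu$, form a fork.
\end{proof}

Suppose that $S$ is the vertex set of an oriented cycle, and that the path in (ii) joins $x$ to~$y$.
Deleting $x^-x$ and $y^-y$ from the cycle and adding this path gives
\begin{equation}\label{eqn:twoends}
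\text{a path covering $S$ with two forward ends, at least one of which is a tail.}
\end{equation}

\subsection{Sketch proof of Theorem~\ref{thm:main}}

We start from a largest system and try to merge its cycles.
A \emph{reduction} of $F$ is a system $F'$ with fewer cycles and $|F'|\ge|F|$, which misses at most one vertex of $F$, and in which every new cycle meets at least two cycles of~$F$.
If we cannot find a reduction, then either the number of cycles can be made small at little cost, or one cycle comes before all the others in a precise sense.

To define this, orient the cycles of $F$, and let $A$ be a directed set and $\gamma$ a colour.
We say that $F$ \emph{frames} $(A,\gamma)$ if
\begin{itemize}
\item each cycle of $F$ lies either outside $A$, or inside $A$ with the labels of~$A$;
\item whenever $x\in A$ does not own an edge $xy$ with $y\notin A$, we have $y\in V(F)$, $y\to x$ and $f(y^+)=\gamma$.
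\end{itemize}
The edges $yy^+$ arising here are the \emph{slots}.
They are vertex-disjoint, and $y^+$ has no arc to $A$, since $f(y^{++})\neq\gamma$.
A cycle $Z\ne F$ of $F$ is \emph{leading} if, for some orientation, $F$ frames a pair $(A,\gamma)$ such that $A\cap V(F)=V(Z)$ and some vertex of $Z$ is singular to $V(G)\setminus A$.
The following lemma is proved in Section~\ref{sec:reduce}.

\begin{lemma}\label{lma:reduce}
Given a system $F$ with $|F|=w$, we can find a reduction of $F$, or a leading cycle together with its framed pair, or a system with $w-O(\sqrt w)$ vertices and $O(\sqrt w)$ cycles.
\end{lemma}

A leading cycle may be joined to another cycle at the cost of one vertex, but this could happen linearly many times.
So here we have to work exactly.
We show that all cycles passing through a suitable set may be assumed to behave there in one standard way, which a matching algorithm can enforce.

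An \emph{entrance} of a directed set $A$ is a vertex of $A$ which is not singular to $V(G)\setminus A$.
A \emph{block} consists of a directed set $A_0$, a colour $\gamma_0$, a directed cycle $Z_0$ in $A_0$ and a set $O\subseteq V(Z_0)$ with $|O|\ge3$, such that
\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} every vertex of $A_0$ has a directed path in $A_0$ to $Z_0$, and every entrance $x$ lies on $Z_0$ and has $f(x^-)=\gamma_0$;
\item\label{B2} every edge of colour $\gamma_0$ leaving $A_0$ is owned by its endvertex in~$A_0$;
\item\label{B3} every cycle in $A_0$ that meets $O$ has length at most $|Z_0|$;
\item\label{B4} if disjoint directed paths in $A_0$ start at entrances and together meet $O$, and $j$ of them finish at a label other than $\gamma_0$, then they cover at most $|Z_0|-j$ vertices.
\end{enumerate}
Note that vertices of $A_0$ labelled $\gamma_0$ are singular to $V(G)\setminus A_0$.
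A system is \emph{admissible} if it meets $O$ and has no cycle inside~$A_0$.
It is \emph{standard} if
\begin{itemize}
\item it avoids $A_0\setminus V(Z_0)$, and any chord of $Z_0$ that it uses joins two vertices labelled~$\gamma_0$;
\item it contains every edge $vv^+$ of $Z_0$ with $f(v)\ne\gamma_0$, but does not contain all edges of~$Z_0$.
\end{itemize}
A standard system covers $V(Z_0)$, and is admissible by Proposition~\ref{prop:closed}.
It is \emph{normal} if one of its cycles contains $V(Z_0)$.
Observe that a reduction of a normal system is admissible.
Initially we have no block; then $A_0=\emptyset$ and all systems count as admissible, standard and normal.
The next two lemmas are proved in Section~\ref{sec:blocks}.

\begin{lemma}\label{lma:normal}
Given an admissible system $F$, we can find a normal system $F'$ with $|F'|\ge|F|$ and no more cycles.
It is obtained by changing only cycles that meet $A_0$, and $V(F')\subseteq V(F)\cup V(Z_0)$.
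Moreover, we can find a largest admissible system, if there is one.
\end{lemma}

\begin{lemma}\label{lma:block}
Let $F$ be a largest admissible system which is normal and has a given leading cycle.
Then we can find either a largest admissible system with fewer cycles, or a new block.
If there was a block already, then the new one has the same set $O$ and a longer cycle.
\end{lemma}

Finally, in Section~\ref{sec:few} we merge a small number of cycles at constant cost each.

\begin{lemma}\label{lma:few}
Given a system $F$ with $k$ cycles, we can find either a cycle of length at least $|F|-10k$, or a non-empty proper subset of $V(G)$ which is closed in~$V(G)$.
\end{lemma}

We now deduce the main result from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with no block.
By Lemma~\ref{lma:normal}, find a largest admissible system $F$, which we keep normal, and apply Lemma~\ref{lma:reduce}.
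If we obtain a reduction, replace $F$ by it and repeat.
If we obtain a leading cycle, apply Lemma~\ref{lma:block} and repeat with the new system or the new block.
Each round decreases the number of cycles of $F$ or lengthens $Z_0$, so there are $O(n^2)$ rounds.

Let $w$ be the final size of a largest admissible system, with $w=0$ if there is none.
If $w>0$, then we have found a system with $w-O(\sqrt w)$ vertices and $O(\sqrt w)$ cycles, to which we apply Lemma~\ref{lma:few}.
Suppose that this gives a closed set~$A$.
By Proposition~\ref{prop:closed}, every cycle lies in $A$ or avoids it, so we recurse on $G[A]$ and on $G\setminus A$, and return the longer cycle.

Otherwise we have a cycle $C$ of length at least $w-K\sqrt w$, for an absolute constant~$K$.
If there is no block, then $L(G)\le w$ and we return~$C$.
If there is a block, then any cycle meeting $O$ is admissible or lies in $A_0$, so it has length at most $\max\{w,|Z_0|\}$ by~\ref{B3}.
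We return the longest of $C$, $Z_0$ and the cycle found recursively in $G\setminus O$.

The function $x-K\sqrt x$ is increasing where it is positive, so the bound follows by induction on~$n$.
The recursive calls made by any one call are on disjoint proper subsets, so there are $O(n)$ calls in total.
\end{proof}

\section{Inserting cycles}\label{sec:insert}

This section collects the operations that lose no length.
Singular vertices and the insertion technique come from Bang-Jensen, Gutin and Huang~\cite{BGH}.
The relation `precedes' below is essentially that of Yeo~\cite{Yeo}, and the statements for two cycles are close to results in those papers.
We give proofs because we need them also for paths, and for cycles whose chords are not owned.

Let $C$ be an oriented cycle.
A \emph{host} for $C$ is an oriented cycle, or a directed path whose last vertex has no arc to~$C$; in either case it is disjoint from~$C$.
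Let $W$ be a union of disjoint hosts.
A directed path $s\dots t$ \emph{fits} the edge $yy^+$ of $W$ if $y\to s$ and $t\to y^+$.
We say that $C$ can be \emph{inserted} into $W$ if it can be partitioned into segments, each of which fits an edge of~$W$.
If two segments fit the same edge, then we may replace them and the segments between them by a single segment.
So the edges can be taken distinct, and each can be replaced by a detour through its segment.
This keeps all labels.
If $C$ and $W$ lie in different cycles of a system, the result is a reduction.

For example, if $u\in V(C)$ is singular to an oriented cycle $D$ and $v\in V(D)$ is singular to $C$, then $f(u)=f(v)$.
Hence $v\to u^+$ and $u\to v^+$, and
\begin{equation}\label{eqn:mutual}
\text{cycles with vertices singular to each other can be merged.}
\end{equation}

We say that $C$ \emph{precedes} $W$, with \emph{type} $\gamma$, if they are compatible and $f(y^+)=f(x^-)=\gamma$ for every arc $y\to x$ from $W$ to~$C$.
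(If there is no such arc, the type is arbitrary.)
Since consecutive vertices have different labels, this implies the following.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} If $x\in V(C)$ is not singular to $W$, then $x^-$ and $x^+$ are.
\item\label{P2} Vertices of $W$ labelled $\gamma$ have no arc to $C$. In particular, $y\to x$ implies $x\to y^+$.
\end{enumerate}

\begin{lemma}\label{lma:local}
Let $D$ be a host for $C$ and let $x\in V(C)$.
Suppose that $C$ cannot be inserted into $D$, that $x^-$ is singular to $D$, and that $x$ is compatible with $D$ but not singular to it.
Then $f(y^+)=f(x^-)$ and $x\to y^+$ whenever $y\in V(D)$ and $y\to x$.
Moreover, if $x^+$ is compatible with $D$, then it is singular to~$D$.
\end{lemma}

\begin{proof}
Let $\gamma:=f(x^-)$ and $y\to x$.
If $f(y^+)\ne\gamma$, then $x^-\to y^+$, and $x\dots x^-$ fits $yy^+$.
So $f(y^+)=\gamma$.
It follows that no vertex of $D$ labelled $\gamma$ has an arc to $x$, and so $x$ has an arc to all of them.

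Suppose that $v\to x^+$ for some $v\in V(D)$.
If $f(v^+)=\gamma$, then $x^+\dots x$ fits $vv^+$.
Otherwise $x^+\dots x^-$ fits $vv^+$, while $x$ fits $yy^+$.
Both are contradictions.
\end{proof}

\begin{lemma}\label{lma:type}
\begin{enumerate}
\item If $C$ is compatible with a host $D$ and has a vertex singular to $D$, then $C$ can be inserted into $D$ or precedes~$D$.
\item If $C$ precedes each of some disjoint hosts, then it can be inserted into their union or precedes their union.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C$ cannot be inserted.
In (i), apply Lemma~\ref{lma:local} round $C$, starting from the singular vertex.
We see that every arc $y\to x$ into $C$ has $x^-$ singular and $f(y^+)=f(x^-)$.
In (ii) the last equality is given.
Suppose that two arcs $y\to x$ and $v\to u$ into $C$ have $f(y^+)\ne f(v^+)$.
Then $u^-\to y^+$ and $x^-\to v^+$, by singularity in (i) and by~\ref{P2} in~(ii).
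So $x\dots u^-$ fits $yy^+$ and $u\dots x^-$ fits $vv^+$, a contradiction.
\end{proof}

\begin{lemma}\label{lma:pair}
Let $D$ be a host compatible with $C$.
\begin{enumerate}
\item If $D$ is a path, then $C$ can be inserted into $D$ or precedes~$D$.
\item If $D$ is a cycle, then one of $C,D$ can be inserted into the other or precedes the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not.
By Lemma~\ref{lma:type}(i), every vertex of $C$ has an in-neighbour on~$D$.
In (ii), the same holds with $C$ and $D$ exchanged.
Moreover, the proof of Lemma~\ref{lma:type}(i) uses only \eqref{eqn:tri} and the fact that consecutive labels differ, so it remains valid when all arcs are reversed.
This reversal exchanges the two sides of `precedes'.
Hence in (ii) every vertex also has an out-neighbour on the other cycle.

Let $u\in V(C)$.
In (i), let $y$ be its last in-neighbour on $D$, and in (ii) let $y$ be the last in-neighbour before some out-neighbour.
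Put $v:=y^+$.
Either $u$ fits $yv$, or $f(u)=f(v)$.
In the second case $u\to v^+$ if $v^+$ exists.
As $u^+\dots u$ does not fit $vv^+$, we have $u^+\to v$, so $uu^+$ fits $yv$.
Thus $u$ or $uu^+$ fits an edge of~$D$.
If some single vertex $x$ fits an edge, then a greedy partition starting at $x^+$ inserts~$C$.
So no single vertex fits, every edge of $C$ fits, and no segment with an odd number of vertices fits if $|C|$ is odd.
Also $|C|$ must be odd.

In (i), let $y$ be the last vertex of $D$ with an arc to $C$, say $y\to x$.
Then $x\to y^+$ or $x^-\to y^+$, so $x$ or $x\dots x^-$ fits $yy^+$, a contradiction.

In (ii), the same conclusions hold with $C$ and $D$ exchanged.
For each $u\in V(C)$ we have found $v=\phi(u)$ with $f(v)=f(u)$ and $v^-\to u\to v^+$.
As above, $uu^+$ fits $v^-v$, and symmetrically $u^-u$ fits $vv^+$.
If $u^-\to v^-$, then $v^-$ fits $u^-u$.
If $v^-\to u^-$, then $u^-uu^+$ fits $v^-v$.
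Hence $f(u^-)=f(v^-)$.

No two edges $aa^+$ and $bb^+$ of $C$ fit the same edge of $D$.
Indeed, we may assume that the distance from $a$ to $b$ along $C$ is odd, and then $a\dots b^+$ is an odd segment that fits.
Each edge $uu^+$ fits both $\phi(u)^-\phi(u)$ and $\phi(u^+)\phi(u^+)^+$.
If these coincide, then $f(u^+)=f(\phi(u)^-)=f(u^-)$.
This cannot hold for all $u$, as $|C|$ is odd.
Therefore $|D|>|C|$, and by symmetry $|C|>|D|$, a contradiction.
\end{proof}

\begin{lemma}\label{lma:circuit}
Let $C_1,\dots,C_k$ be disjoint oriented cycles with $k\ge2$, such that $C_i$ precedes $C_{i+1}$ for all $i$ modulo~$k$.
Then we can find a cycle on the union of their vertex sets.
\end{lemma}

\begin{proof}
By \ref{P1} and~\ref{P2}, every vertex of $C_{i+1}$ has an in-neighbour on~$C_i$.
So for any $a_1\in V(C_1)$ we can choose $a_k,\dots,a_2$ in turn with $a_i\in V(C_i)$ and $a_i\to a_{i+1}^+$.
This gives a directed path from $a_2^+$ to $a_1$ through all the vertices.

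Suppose that there is an arc from some $C_{i+1}$ to $C_i$, say $y\to x$ from $C_2$ to $C_1$, and take $a_1:=x$.
If $f(a_2^+)=f(x^-)$, then $x\to a_2^+$ closes the path.
Otherwise $x^-\to a_2^+$ and $a_2\ne y$.
We then remove $x$, close the path, and put $x$ between $y$ and~$y^+$.

Suppose that there is no such arc.
If all the cycles have the same set of labels, choose all $a_i$ with the same label.
If not, we may assume that some label occurs on $C_1$ but not on $C_2$, and choose $a_1$ with that label.
In both cases $a_i\to a_{i+1}^+$ for all~$i$.
\end{proof}

Lemmas~\ref{lma:pair} and~\ref{lma:circuit} imply that, among pairwise compatible cycles of a system,
\begin{equation}\label{eqn:first}
\text{we can find a reduction, or a cycle that precedes each of the others.}
\end{equation}

\begin{lemma}\label{lma:ear}
Suppose that $C$ precedes a host $D$, and let $y\dots x$ be a directed path from $D$ to $C$ whose interior is non-empty and avoids $C\cup D$.
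Then $D$ can be rerouted through this path and $C$, losing at most one vertex of $C\cup D$.
If $D$ is a path, its endvertices are kept.
\end{lemma}

\begin{proof}
Follow the path from $y$ to $x$ and then go round~$C$.
It suffices to show that $x^-\to y^+$, $x^{--}\to y^+$ or $x^-\to y^{++}$.
Suppose that the first two fail.
If $y^+\to x^-$, then $x^{--}$ is singular with label $f(y^{++})\neq f(y^+)$, so $x^{--}\to y^+$, a contradiction.
Hence $f(x^-)=f(y^+)$, and so $y^+\to x^{--}$.
Thus $y^{++}$ exists, $x^-$ is singular by~\ref{P1}, and $x^-\to y^{++}$.
\end{proof}

\section{Blocks}\label{sec:blocks}

In this section, we prove Lemmas~\ref{lma:normal} and~\ref{lma:block}.
We fix the current block.
If there is none, then all statements about it should be ignored.

\begin{proof}[Proof of Lemma~\ref{lma:normal}]
For each $v\in V(F)\cap A_0$, choose an edge of $F$ at $v$ that $v$ does not own, and call it \emph{incoming}.
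The incoming edges inside $A_0$ form disjoint directed paths, each starting at an entrance; there is no cycle since $F$ is admissible.
The last vertex of each path has one further edge of $F$, its \emph{exit}.
This goes either out of $A_0$ or to the last vertex of another path.

Cut $Z_0$ just before the first vertex of each path.
Replace each path by the segment of $Z_0$ with the same first vertex, and move its exit to the last vertex of that segment.
By~\ref{B1}, these last vertices have label $\gamma_0$, so all exits now have colour~$\gamma_0$.
By~\ref{B4}, we have gained at least $j$ vertices, where $j$ paths had finished at a label other than~$\gamma_0$.
Only the exits of those paths can have changed colour outside~$A_0$.
So the colouring fails to be proper at no more than $j$ vertices $b\notin A_0$, each having two edges of colour~$\gamma_0$.

Delete these vertices $b$ one at a time, joining their two neighbours.
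One neighbour is a vertex of $Z_0$ labelled $\gamma_0$.
By~\ref{B2}, the other is also such a vertex or lies outside~$A_0$.
So the new edge has colour~$\gamma_0$.
No incoming edge from outside $A_0$ is lost, again by~\ref{B2}.
We obtain a standard system with at least $|F|$ vertices and the same number of cycles.

If two cycles meet $Z_0$, choose exits $zb$ and $z'b'$ in them with $z,z'\in V(Z_0)$, and replace these by $zb'$ and $z'b$.
All four edges have colour $\gamma_0$, so this merges the cycles.
Repeating this makes the system normal.

In particular, it suffices to maximise over standard systems.
For each choice of a missing edge of $Z_0$, delete the forbidden vertices and edges, give the required edges large weight and all others weight one, and apply Theorem~\ref{thm:matching}.
\end{proof}

Let $U\supseteq A_0$ be a directed set whose labels extend those of $A_0$, and let $\delta$ be a colour.
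A \emph{cover} of $U$ is a disjoint union of directed cycles and directed paths in $U$, not necessarily spanning, in which each path starts at an entrance of~$U$.
Admissible and standard covers are defined as for systems.
The \emph{value} of a cover is its number of vertices minus the number of its paths that finish at label~$\delta$.
Suppose that $U$ contains an admissible system, and let $w(U)$ be the largest size of one.
We say that $(U,\delta)$ is \emph{sealed} if every admissible cover with exactly one path has value less than $w(U)$.

The replacement in the last proof also applies to an admissible cover, except that some paths have no exit.
Each of the $j$ vertices gained pays either for a deleted vertex $b$ or for the change of label at the end of a path.
(If $b$ is the last vertex of a path and is labelled $\gamma_0$, we simply delete it.)
So
\begin{equation}\label{eqn:cover}
\begin{gathered}
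\text{each admissible cover can be made standard, with the same}\\
\text{number of paths and without decreasing its value.}
\end{gathered}
\end{equation}
If it has one path, then exchanging exits also puts $V(Z_0)$ into a single component.
We can find a standard cover with one path and maximum value by solving an assignment problem for each choice of the first vertex, the last vertex and a missing arc of~$Z_0$.

\begin{lemma}\label{lma:sealed}
Let $(U,\delta)$ be sealed, and let $\Pi$ be an admissible cover in which $j$ paths finish at a label other than~$\delta$.
Then $|\Pi|\le w(U)-j$.
\end{lemma}

\begin{proof}
Since $|\Pi|+j$ is the value of $\Pi$ plus its number of paths, we may assume by~\eqref{eqn:cover} that $\Pi$ is standard.
Let $F$ be a standard system in $U$ of size $w(U)$.
In each of $\Pi$ and $F$, choose a vertex of $Z_0$ whose outgoing arc on $Z_0$ is missing, and insert the same new vertex $m$ immediately after it.
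If $m$ is the last vertex of a path, regard its label as~$\gamma_0$.

Represent $\Pi$ and $F$ by matchings between out-copies and in-copies of $U\cup\{m\}$, in which an uncovered vertex is matched to itself.
Their symmetric difference consists of alternating cycles and alternating paths.
Each of these paths joins the in-copy of the first vertex of some path of $\Pi$ to the out-copy of the last vertex of some path of~$\Pi$.

Switch $F$ along any one component and then suppress~$m$.
The predecessor of $m$ is a vertex of $Z_0$ labelled $\gamma_0$, and its successor, if any, lies outside $A_0$ and has another label.
So the result is a standard cover with at most one path.
Hence the switch does not increase the number of vertices.
As $(U,\delta)$ is sealed, it decreases this number if the path finishes at a label other than~$\delta$.
These changes sum to $|\Pi|-|F|$.
\end{proof}

The next lemma moves vertices out of a framed set until what is left is sealed.

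\begin{lemma}\label{lma:grow}
Let $F$ be a largest admissible system which is normal and frames $(A,\gamma)$, where $A\supseteq A_0$ has labels extending those of $A_0$.
Then we can find a largest admissible system $F'$ such that one of the following holds:
\begin{enumerate}
\item $F'$ is obtained from the cycles of $F$ outside $A$ by replacing slots with directed paths whose interiors lie in~$A$;
\item $F'$ is normal, frames a sealed pair $(U,\delta)$ with $A_0\subseteq U\subseteq A$, and has a cycle in~$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We gradually replace the slots by directed paths with interiors in~$A$.
Let $W$ be the union of these paths, initially the slots themselves, and call the cycles inside $A$ \emph{active}.
The paths of $W$ are hosts for every active cycle and are compatible with it.
If no active cycle remains, then (i) holds.
As long as $V(Z_0)$ lies on an active cycle, we keep the system normal and perform the first applicable step below.

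\medskip\noindent\textbf{Step 1.}
If an active cycle can be inserted into $W$ or into another active cycle, do so.
Otherwise, by Lemmas~\ref{lma:type} and~\ref{lma:pair}, each active cycle precedes $W$, and of any two active cycles one precedes the other.

\medskip\noindent\textbf{Step 2.}
If there is a directed path from $W$ to an active cycle whose interior is a non-empty set of free vertices of $A$, apply Lemma~\ref{lma:ear}.
This interior avoids $A_0$, since all entrances of $A_0$ lie on~$Z_0$.

\medskip\noindent\textbf{Step 3.}
Suppose that $y\to x$ and $v\to u$ are arcs from $W$ to active cycles $E$ and $E'$, where $f(y^+)\ne f(v^+)$.
We may assume that $E$ precedes $E'$.
Choose $a\in V(E')$ as follows.
If $x^-$ has an in-neighbour on $E'$, let $a$ be one.
Otherwise let $a:=u^-$ if $f(u)\neq f(y^+)$, and $a:=u$ if $f(u)=f(y^+)$.
In each case $x^-\to a^+$, and either $f(a)\ne f(y^+)$ or $a$ is not singular to~$W$.

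If $a$ is singular to $W$, then $x\dots x^-a^+\dots a$ fits $yy^+$.
If it is not, then $a^-$ is singular with label $f(v^+)$, so $x\dots x^-a^+\dots a^-$ fits $yy^+$.
In this case $a$ fits a different edge of $W$, by~\ref{P2}.
So we move both cycles into~$W$.

\medskip\noindent\textbf{Step 4.}
Let $U$ be the set of vertices having a directed path in $A\setminus V(W)$ to an active cycle.
Then $A_0\subseteq U$ by~\ref{B1}.
Any edge leaving $U$ that is not owned by its endvertex $x\in U$ is an arc $y\to x$ from~$W$.
As Steps 1--3 do not apply, $x$ lies on an active cycle and $f(y^+)=f(x^-)=\delta$ for a single colour~$\delta$.
So the system frames $(U,\delta)$.
By maximality, the active cycles have $w(U)$ vertices in total.
If $(U,\delta)$ is sealed, then (ii) holds.

Otherwise find a standard cover of value at least $w(U)$ with one path, and with $V(Z_0)$ in one component.
If the last vertex of the path has label $\delta$, delete it; the first vertex does not have this label.
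The path now fits a slot of~$U$.
Insert it there, and let the cycles of the cover be the new active cycles.

\medskip
Each step gives an admissible system that is at least as large.
It either enlarges $W$, or keeps $W$ and decreases the number of active cycles.
So there are $O(n^2)$ steps.

It remains to consider the case where a step moves $Z_0$ into~$W$.
Then the active cycles avoid $A_0$, and $W$ contains all but at most one vertex of~$Z_0$.
As no two consecutive vertices of $Z_0$ are entrances, $W$ contains some $z\in V(Z_0)$ that is singular to every active cycle.
Suppose that an active cycle $E$ precedes $W$, and choose $x\in V(E)$ with $f(x)\neq f(z)$.
Then $z\to x$, so $f(x^-)=f(z^+)\ne f(z)$.
Hence $z\to x^-$ too, contradicting~\ref{P1}.
By Lemmas~\ref{lma:type} and~\ref{lma:pair}, we can therefore insert the active cycles into $W$ one by one, and (i) holds.
\end{proof}

We are ready to prove Lemma~\ref{lma:block}.

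\begin{proof}[Proof of Lemma~\ref{lma:block}]
Let $Z$ be the leading cycle and $(A,\gamma)$ its framed pair.
Since $F$ is normal, each vertex $z$ of $Z_0$ labelled $\gamma_0$ has an edge of colour $\gamma_0$ in $F$, and is joined in this colour to all other cycles of~$F$.
If $Z$ is not the cycle containing $V(Z_0)$, then \eqref{eqn:mutual} gives a reduction.
So assume that it is.
As $Z$ is compatible with another cycle, each such $z$ has label $\gamma_0$ on $Z$ as well.
Since $F$ is standard, $Z$ and $Z_0$ then give the same labels to all of $V(Z_0)$.
No free vertex outside $A$ is joined to $A$ by an edge not owned in $A$, so \ref{B1} shows that $A_0\subseteq A$, with the same labels.

Apply Lemma~\ref{lma:grow}.
Outcome (i) is a system with fewer cycles.
So we may assume that $F$ frames a sealed pair $(U,\delta)$ and has a cycle in~$U$.
We show how to decrease the number of cycles in $U$ without changing those outside, or else pass to a smaller sealed set, until $U$ contains only one cycle.
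We keep $F$ normal throughout.

By~\eqref{eqn:first}, we may assume that a cycle $Z$ in $U$ precedes each of the other cycles in~$U$.
By~\eqref{eqn:mutual}, we may assume that it contains $V(Z_0)$.
Let $A$ consist of $V(Z)$ and the free vertices of $U$ having a directed path to $Z$ through free vertices of~$U$.
Then $A_0\subseteq A$.
By Lemma~\ref{lma:ear}, we may assume that no other cycle in $U$ has an arc to $A\setminus V(Z)$.

Let $x\in A$ be an entrance of~$U$.
Follow a directed path from $x$ to $Z$, go round $Z$, and add the other cycles in~$U$.
This admissible cover has value at least $w(U)$ unless
\begin{equation}\label{eqn:entrance}
x\in V(Z)\quad\text{and}\quad f(x^-)=\delta.
\end{equation}
So \eqref{eqn:entrance} holds, and $Z$ precedes each slot of~$U$.

Suppose that $Z$ is not the only cycle in~$U$.
Note that $U$ contains no admissible cover on $w(U)$ vertices with a path that fits a slot of $U$, by Lemma~\ref{lma:sealed}.
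Apply Lemma~\ref{lma:type}(ii) to $Z$, the slots of $U$ and the other cycles in~$U$.
An insertion cannot use these slots, so it decreases the number of cycles in~$U$.
Otherwise $Z$ precedes the union with some type $\gamma$, and $F$ frames $(A,\gamma)$.
Now apply Lemma~\ref{lma:grow}.
Outcome (i) cannot use a slot of $U$ either, so it again decreases the number of cycles in~$U$.
Outcome (ii) gives a sealed set contained in $A\subsetneq U$.

Hence, after $O(n^2)$ rounds, $Z$ is the only cycle in $U$, and $|Z|=w(U)$.
We claim that $A$, $\delta$, $Z$ and $O$ form a block, where we put $O:=V(Z)$ if there was no block before.
Every edge leaving $A$ that is not owned in $A$ also leaves $U$, so it is an arc $y\to x$ from a slot of~$U$.
Thus \ref{B1} follows from~\eqref{eqn:entrance}, and \ref{B2} holds as $f(y)\ne f(y^+)=\delta$.
Lemma~\ref{lma:sealed} gives~\ref{B4}.
Finally, $|Z|>|Z_0|$, since $Z$ contains $V(Z_0)$ and is not inside $A_0$.
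A cycle in $A$ meeting $O$ is admissible or lies in $A_0$, so \ref{B3} holds.
\end{proof}

\section{Reducing the number of cycles}\label{sec:reduce}

In this section, we prove Lemma~\ref{lma:reduce}.
Fix a system $F$ with $|F|=w$ and put $\ell:=\sqrt w$.
A cycle of $F$ is \emph{short} if it has at most $\ell$ vertices.
At most $\ell$ cycles are not short, and we can afford to discard a bounded number of short ones.
We stop whenever a reduction of $F$ is found.

A \emph{chain} is a sequence of oriented short cycles of $F$, each of which precedes some orientation of every later one.
We split the short cycles into a chain, a few cycles that provide forks, and a remainder.
The remainder will be covered by one path and closed using two forks.

\begin{lemma}\label{lma:split}
Given a family $\mathcal H$ of short cycles of $F$, we can find a reduction, or a partition of $\mathcal H$ into a chain $\mathcal C$ and families $\mathcal X$ and $\mathcal N$ such that
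\begin{enumerate}
\item each cycle of $\mathcal C$ precedes some orientation of each cycle in $\mathcal X\cup\mathcal N$;
\item $|\mathcal X|=O(\ell)$;
\item for every path $v_1v_2v_3$ in $G[V(\mathcal N)]$, we can find a fork at $(v_1,c(v_1v_2))$ or at $(v_2,c(v_2v_3))$ into the vertices of at most $14$ cycles of~$\mathcal X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For orientations $C,D$ of two different cycles of $\mathcal H$, write $C\Rightarrow D$ if a head of $C$ is linked to a tail of~$D$.
Let $\mathcal K_i(C)$ be the set of oriented cycles reached from $C$ in at most $i$ such steps.
Call $C$ \emph{open} if $\mathcal K_3(C)$ contains both orientations of some cycle.

Suppose that $C$ is not open.
Then the members of $\mathcal K_2(C)$ are pairwise compatible, because a link between heads of $D$ and $D'$ is a step from $D$ to the reverse of~$D'$.
By~\eqref{eqn:first}, we may assume that some $Z\in\mathcal K_2(C)$ precedes the other members.
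Either $Z=C$ or $Z$ has an arc to $C$, so $Z\in\mathcal K_1(C)$.
Hence all vertices of $Z$ are singular to the cycles not represented in $\mathcal K_2(C)$.
Append $Z$ to $\mathcal C$, delete it from $\mathcal H$, and repeat.
We may therefore assume that $\mathcal H\neq\emptyset$ and that all orientations of its cycles are open.

For each $C\in\mathcal H$, choose a family $\mathcal X(C)\ni C$ of at most $14$ cycles witnessing that both orientations of $C$ are open.

\begin{claim}\label{clm:fork}
If $v\notin V(\mathcal X(C))$ and $(v,\rho)$ has an available edge to $C$, then we can find a fork at $(v,\rho)$ into $V(\mathcal X(C))$.
\end{claim}

\begin{proof}[Proof of claim]
Label $v$ by $\rho$ and apply Proposition~\ref{prop:search} with $S=\{v\}$.
If there is no fork, we obtain a closed set $A$ in $V(\mathcal X(C))\cup\{v\}$ that meets~$C$.
By Proposition~\ref{prop:closed}, one orientation of $C$ is a directed cycle in~$A$.
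Suppose that $D$ is a directed cycle in $A$ and that $D\Rightarrow D'$ within $\mathcal X(C)$, with the link ending at $y\in V(D')$.
Then $y$ lies in $A$ and owns the link, so its label is not $c(y^-y)$.
Thus $D'$, with its given orientation, is a directed cycle in~$A$.
It follows that both orientations of some cycle are directed in $A$, which is impossible.
\end{proof}

Let $S$ consist initially of one vertex of $V(\mathcal H)$.
Let $M$ be the set of $v\in V(\mathcal H)\setminus S$ whose edges to $S$ all have one colour, denoted $g(v)$.
While some $u\in M$ satisfies $c(uv)\ne g(v)$ for at least $\ell$ vertices $v\in M$, add $u$ to $S$ and update~$M$.
This stops with $|S|\le\ell+1$.
If $g(u)\ne g(v)$, then $c(uv)$ differs from one of these colours.
So $M$ contains at most $|M|\ell$ pairs with different values of~$g$.
If $m$ vertices of $M$ do not have the most common value, then there are at least $|M|m/2$ such pairs.
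Hence $m\le2\ell$.

Let $\mathcal X$ consist of the cycles containing these $m$ vertices, and the families $\mathcal X(C)$ for all $C$ meeting~$S$.
Let $\mathcal N$ consist of the other cycles.
There is one colour $g$ such that every end $(v,\rho)$ with $v\in V(\mathcal N)$ and $\rho\ne g$ has an available edge to~$S$.
As $c(v_1v_2)\neq c(v_2v_3)$, Claim~\ref{clm:fork} gives~(iii).
\end{proof}

It remains to deal with the chain.
An end at $u\notin V(D)$ \emph{feeds} a cycle $D$ if $D$ has an edge $vv'$ such that $uv$ and $uv'$ are both available and neither has colour $c(vv')$.
Such an end is linked to a head of $D$ in either orientation.
Enter $D$ at $v$ and continue through $v'$, or enter at $v'$ and continue through~$v$.
This shows that a path with this end, otherwise avoiding $D$,
\begin{equation}\label{eqn:feed}
\text{can be extended to any vertex of $D$ with two different last colours.}
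\end{equation}

\begin{proposition}\label{prop:feed}
If $C$ precedes a cycle $D$, then
\begin{enumerate}
\item every tail of $C$ feeds $D$;
\item every end at a vertex of $D$ is linked to a tail of $C$;
\item every forward end of $C$ is linked to a head of~$D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be the type and let $x\in V(C)$.
If $x$ is singular to $D$, then any edge of $D$ with colour other than $f(x)$ witnesses~(i).
Otherwise let $y\to x$.
The tail of $x$ is $(x,\gamma)$, and no edge from $x$ to $D$ has colour $\gamma$.
So the edge $y^+y^{++}$ witnesses~(i).
For (ii), consider $(v,\rho)$.
Use a singular vertex with label other than $\rho$ if there is one.
If not, then $\rho=\gamma$ and we use any non-singular vertex.
Finally, (iii) holds since every vertex of $C$ has an arc to~$D$.
\end{proof}

\begin{lemma}\label{lma:chain}
Let $D_1,\dots,D_s$ be a chain, and let $P$ be a path disjoint from it.
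\begin{enumerate}
\item If an end of $P$ feeds $D_1$, then $P$ can be extended within the chain to any given $v\in V(D_s)$, covering $D_2,\dots,D_{s-1}$ and avoiding any given last colour.
\item Let $s\ge3$, and suppose that one end of $P$ feeds $D_j$, where $j\le2$. Suppose that the other end has an available edge to $D_s$, or is linked to a head of some $D_i$ with $i\ne j$. Then we can find a cycle consisting of $P$ and all but at most $4\ell$ vertices of the chain.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=1$, (i) is~\eqref{eqn:feed}.
Otherwise choose any $a_{s-1}\in V(D_{s-1})$, and use Proposition~\ref{prop:feed}(i) and~\eqref{eqn:feed} to continue from its tail to~$v$.
Working backwards, use Proposition~\ref{prop:feed}(ii) to choose $a_i\in V(D_i)$ whose tail is linked to the head of $a_{i+1}^+$.
This gives a path from $a_1$ to $v$ covering $D_2,\dots,D_{s-1}$.
By~\eqref{eqn:feed}, $P$ can be extended within $D_1$ to join it at~$a_1$.

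In (ii), if the second end is linked to a head of $D_i$ with $i<s$, continue along $D_i$ to a vertex singular to $D_s$, and omit $D_i$ from the chain.
So in all cases the second end has an available edge to some $v\in V(D_s)$.
Apply (i) to the chain from $D_j$ onwards, avoiding the colour of that edge.
Vertices are lost only from $D_1$, $D_j$, $D_i$ and~$D_s$.
\end{proof}

The next lemma shows that a cycle lying before the chain can absorb it, unless the vertex set of that cycle is directed.

\begin{lemma}\label{lma:walk}
Let $D_1,\dots,D_s$ be a chain with $s\ge3$.
Let $Q$ be an oriented cycle disjoint from it, not necessarily in $F$, with a vertex $p$ singular to $D_1\cup D_2$.
Then one of the following holds:
\begin{enumerate}
\item $Q$ can be inserted into $D_1$ or $D_2$;
\item we can find a cycle consisting of $V(Q)$ and all but at most $4\ell$ vertices of the chain;
\item $V(Q)$ is directed, and $Q$ precedes both $D_1$ and~$D_2$.
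\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails.
First suppose that some head of $Q$ is linked to a head of $D_1$ or~$D_2$.
Let $x$ be the first vertex after $p$ with such a head.
All vertices from $p$ to $x^-$ are compatible with $D_1$ and~$D_2$.
Apply Lemma~\ref{lma:local} along this segment.
For each $i\le2$, either $x^-$ is singular to $D_i$, or $f(y^+)=f(x^{--})$ for all its in-neighbours $y$ on~$D_i$.
The proof of Proposition~\ref{prop:feed}(i) now shows that the tail of $x^-$ feeds both cycles.
So Lemma~\ref{lma:chain}(ii), applied to $x\dots x^-$, gives~(ii).

Otherwise $Q$ is compatible with $D_1$ and $D_2$, and precedes both by Lemma~\ref{lma:type}(i).
If a chord of $Q$ is not owned, then \eqref{eqn:twoends}, Proposition~\ref{prop:feed} and Lemma~\ref{lma:chain}(ii) give~(ii).
If all chords are owned, then (iii) holds.
\end{proof}

We say that the chain $C_1,\dots,C_t$ is \emph{absorbed} if we find a cycle consisting of all but $O(\ell)$ of its vertices, the vertices of at most two other cycles of $F$, and possibly some free vertices.

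\begin{lemma}\label{lma:absorb}
Let $C_0,C_1,\dots,C_t$ be a chain with $t\ge4$.
Then we can find a reduction, find a leading cycle with its framed pair, or absorb $C_1,\dots,C_t$.
\end{lemma}

\begin{proof}
Suppose that the constructions below neither give a reduction nor absorb the chain.
Call an oriented cycle of $F$ \emph{early} if it is not one of $C_1,\dots,C_t$, and it precedes $C_1$ and $C_2$ with their given orientations.
A cycle cannot be early in both orientations.
Indeed, after reversal, the edges from a singular vertex to $C_1$ would all have to be owned by $C_1$, although they have the same colour.

The tails of $C_0$ feed $C_1$ and~$C_2$.
So by Lemma~\ref{lma:chain}(ii), no head of $C_0$ is linked to a head of $C_1$ or~$C_2$.
Thus $C_0$ is early, by Lemma~\ref{lma:type}(i).

Let $Z$ be an early cycle.
Apply Proposition~\ref{prop:search} with $S=V(Z)$ and with $U$ the set of free vertices.
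In outcome (ii), we use \eqref{eqn:twoends}, Proposition~\ref{prop:feed} and Lemma~\ref{lma:chain}(ii) to absorb the chain.
In outcome (iii), let the fork be at the head of~$x$.
One of its two paths has an available edge to $C_t$ at its last vertex.
Attach this path to $x\dots x^-$ and apply Lemma~\ref{lma:chain}(ii) again.
So we obtain a directed set $A$ as in outcome~(i).

Consider an edge $vq$ leaving $A$ that is not owned by $v\in A$, and let $\lambda$ be its colour.
Then $q$ lies on a cycle $D\ne Z$ of~$F$.
Let $R$ be the path that starts with $qv$ and then follows a directed path in $A$ until it first meets $Z$, at $x$ say.

\begin{claim}\label{clm:compatible}
The cycle $D$ has an orientation, the given one if $D\in\{C_1,\dots,C_t\}$, which is compatible with $Z$ and has $f(q)=\lambda$.
\end{claim}

\begin{proof}[Proof of claim]
First let $D=C_i$ with $i\geq1$.
If the claim fails, then there is a path covering $Z$ with one end a tail of $Z$ and the other linked to a head of~$C_i$.
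Lemma~\ref{lma:chain}(ii) then absorbs the chain.

Otherwise orient $D$ so that $\lambda\ne f(q^-)$, and put $p:=q^+$.
Suppose that $p$ is singular to $C_1\cup\dots\cup C_t$.
Then $D$ is early, by Lemma~\ref{lma:walk}.
If $\lambda\ne f(q)$, then $R$ joins the heads of $q$ and~$x$.
If $D$ and $Z$ are not compatible, then some single edge joins two of their heads.
In either case we obtain a path covering $D\cup Z$ whose ends are tails of $D$ and $Z$, and Lemma~\ref{lma:chain}(ii) absorbs the chain.

So let $j\geq1$ be largest such that $p$ does not own some edge $pu$ with $u\in V(C_j)$.
Go round $D$ from $p$ to $q$, follow $R$ to $x$, and go round $Z$ to~$x^-$.
By Lemma~\ref{lma:chain}(i), we can continue through $C_1,\dots,C_j$ to $u$ and close up with $up$.
This gives an oriented cycle $Q$ that misses at most $2\ell$ vertices of $C_1\cup\dots\cup C_j$.
On $Q$, the vertices $p$ and $x$ keep their labels, $q$ has label $\lambda$, and $p$ is singular to $C_{j+1},\dots,C_t$.

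Apply Lemma~\ref{lma:walk} to $Q$ and the rest of the chain.
In outcome (i), perform the insertion and repeat with the enlarged cycle; the labels do not change.
If at most two cycles of the chain remain, or outcome (ii) occurs, then the chain is absorbed.
So we reach outcome (iii), and $V(Q)$ is directed under its labelling from~$Q$.
By Proposition~\ref{prop:closed}, both $D$ and $Z$ are directed cycles in this set.
The labels of $p$ and $x$ show that they have their original orientations.
Hence they are compatible and $f(q)=\lambda$.
\end{proof}

By Lemma~\ref{lma:pair}, one of $D,Z$ precedes the other.

\medskip\noindent\textbf{Case 1: $D$ precedes $Z$ for some choice of $vq$.}
By Lemma~\ref{lma:circuit}, $D\notin\{C_1,C_2\}$.
Suppose that a head of $D$ is linked to a head of $C_1$ or~$C_2$.
Go round $D$ from this head, pass to a head of $Z$ by Proposition~\ref{prop:feed}(iii), and go round~$Z$.
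Lemma~\ref{lma:chain}(ii) applies to this path, with $D$ omitted from the chain if necessary, and absorbs the chain.
So $D$ is compatible with $C_1$ and~$C_2$.
Neither of them precedes $D$, by Lemma~\ref{lma:circuit}, so $D$ precedes both.
By~\eqref{eqn:mutual}, $D$ is not one of $C_3,\dots,C_t$.
Thus $D$ is early, and we start again with $D$ in place of~$Z$.
By Lemma~\ref{lma:circuit}, no cycle occurs twice in this role, so Case~1 occurs fewer than $n$ times.

\medskip\noindent\textbf{Case 2: $Z$ precedes $D$ for every choice of $vq$.}
By Lemma~\ref{lma:ear}, we always have $v\in V(Z)$.
Such an arc $q\to v$ determines the orientation of $D$ that is compatible with $Z$, so the orientations agree for all choices of $vq$.
Every vertex of $Z$ is singular to the cycles that never occur as~$D$.
By Lemma~\ref{lma:type}(ii), $Z$ precedes the union of all other cycles, with some type~$\gamma$.
Therefore $F$ frames $(A,\gamma)$, and $Z$ is leading by~\ref{P1}.
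\end{proof}

We now prove Lemma~\ref{lma:reduce}.

\begin{proof}[Proof of Lemma~\ref{lma:reduce}]
Apply Lemma~\ref{lma:split} to the family of all short cycles to obtain $\mathcal C_1,\mathcal X_1,\mathcal N_1$.
For $i=2,3,4$, apply it to $\mathcal N_{i-1}$ to obtain $\mathcal C_i,\mathcal X_i,\mathcal N_i$.
The concatenation of $\mathcal C_1,\dots,\mathcal C_4$ is a chain.
If it has at most four cycles, discard them.
Otherwise, by Lemma~\ref{lma:absorb}, we may assume that it is absorbed, apart from its first cycle.
This uses at most two cycles outside the chain, so two of the families $\mathcal X_i$ are untouched.

Consider the cycles of $\mathcal N_4$ that remain.
If they have fewer than six vertices, discard them.
Otherwise Theorem~\ref{thm:feng} gives a path on their vertex set.
After deleting at most one vertex at each end of this path, Lemma~\ref{lma:split}(iii) gives forks at its two ends, one into each untouched family.
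Let the forks finish at $u$ and~$v$.
Choose from each a path whose last colour is not $c(uv)$, and add $uv$ to obtain a cycle.
Discard what is left of the at most $28$ short cycles used by the forks.

We have lost $O(\ell)$ vertices.
Apart from at most three cycles, the resulting system consists of cycles of $F$ that are not short or belong to $\mathcal X_1\cup\dots\cup\mathcal X_4$.
So it has $O(\ell)$ cycles.
\end{proof}

\section{Merging the remaining cycles}\label{sec:few}

In this section, we prove Lemma~\ref{lma:few}.
We say that a cycle $C$ \emph{dominates} a cycle $D$ if, in some orientation, every vertex of $C$ is singular to~$D$.

\begin{lemma}\label{lma:lossy}
Let $C$ and $D$ be disjoint cycles of length at least~$7$.
Then one dominates the other, or we can find a cycle on all but at most $10$ of their vertices.
\end{lemma}

\begin{proof}
Orient $C=u_1u_2\dots$ and $D=v_1v_2\dots$, with indices taken cyclically.
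Call $(i,j)$ \emph{outward} if the tail of $u_i$ is linked to the head of $v_j$, and \emph{inward} if the head of $u_i$ is linked to the tail of~$v_j$.
If $(i,j)$ is neither, then
\begin{equation*}
c(u_iv_j)=f(u_i)=f(v_j)\quad\text{or}\quad c(u_iv_j)=f(u_{i-1})=f(v_{j-1}).
\end{equation*}
If this happens for both $(i,j)$ and $(i,j+1)$, then the second alternative must hold for $(i,j)$ and the first for $(i,j+1)$.
Hence every triple $T(i,j):=\{(i,j),(i,j-1),(i,j-2)\}$ contains an outward or an inward pair.

If $(i,j)$ is outward and $(i+a,j-b)$ is inward, where $1\le a,b\le6$, then $u_{i+a}\dots u_iv_j\dots v_{j-b}u_{i+a}$ is a cycle as required.
Assume that this never happens.
If $T(i,j)$ contains an outward pair, then $T(i+1,j-3)$, $T(i+2,j-3)$ and $T(i+1,j-4)$ contain no inward pair, so they contain outward pairs.
These three translations generate the finite group $\mathbb Z_{|C|}\times\mathbb Z_{|D|}$.
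So if there is an outward pair, then there is no inward pair at all.

Thus either no tail of $C$ is linked to a head of $D$, or no head of $C$ is linked to a tail of~$D$.
Reversing $D$, we may also assume that no two tails are linked or that no two heads are linked.
In each of the four cases, all heads or all tails of one cycle have no link to any head or tail of the other.
That cycle dominates the other.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:few}]
It suffices to show that, given at least two cycles, we can either find a closed set or decrease the number of cycles while losing at most $10$ vertices.
We may discard any cycle of length at most~$6$.
By Lemmas~\ref{lma:lossy} and~\ref{lma:circuit}, we may then assume that some cycle $C$ dominates all the others.

Suppose that every vertex of an orientation of $C$ is singular to $D$, and let $v\in V(D)$.
In either orientation of $D$, any forward end of $C$ is linked to the head of $v^+$ or of~$v^{++}$.
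So a path with this end can be extended to $v$ in either direction round $D$, missing at most one vertex of~$D$.
In particular, it can avoid any given last colour.

Suppose that $C$ dominates $D$ and $D'$ in opposite orientations.
Delete an edge of $C$, and extend the two ends through $D$ and $D'$ to vertices $v$ and $v'$, avoiding the last colour $c(vv')$.
Adding $vv'$ merges the three cycles and loses at most two vertices.
So we may assume that one orientation of $C$ serves for all other cycles.

Apply Proposition~\ref{prop:search} with $S=V(C)$ and with $U$ the set of free vertices.
In outcomes (ii) and (iii), we obtain a path through $C$ and free vertices, with one end a tail of $C$ and the other having an available edge to another cycle~$D$.
The same is true in outcome (i) if some vertex of $A$ is not singular to the other cycles.
Extending the tail through $D$ closes this path and loses at most one vertex.
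In the remaining case, $A$ is closed in $V(G)$, contains $C$ and avoids the other cycles.
\end{proof}

\end{document}
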